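\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\tB}{\tilde B}
\newcommand{\Xo}{\mathring{X}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\para}[1]{\bigskip\noindent{\bf #1}\ }

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{An Elementary Proof of the Smoothness\\ of Cluster Configuration Spaces}
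\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arkani-Hamed, He and Lam proved that the $u$-equations of a Dynkin diagram $D$ of
rank $n$ cut out a smooth irreducible $n$-dimensional variety $\tM_D$, on which
the coordinate hyperplanes form a simple normal-crossing divisor. We give a short
proof that treats all Dynkin types at once. It uses only root system properties
of the compatibility degree and Krull's principal ideal theorem, and it needs no
cluster algebras, quiver representations, polytopes or folding. As an
application, we recover the descriptions of these spaces by toric varieties and
by cluster varieties.

\medskip\noindent
\emph{Key words:} configuration space; $u$-equations; compatibility degree;
generalized associahedron
\end{abstract}

\section{Introduction}

\para{1.1.}
Attach a variable $u_d$ to each diagonal $d$ of a polygon with $n+3$ vertices,
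and require $1-u_d$ to be the product of the variables of the diagonals that
cross $d$. The solutions with nonzero coordinates form the moduli space
$\M_{0,n+3}$, and the set of all solutions is Brown's partial compactification of
it \cite{Brown}. Arkani-Hamed, He and Lam \cite{AHL} wrote down the corresponding
system
\begin{gather}\label{eq:u}
u_\gamma+\prod_{\omega\in\Pi}u_\omega^{(\omega\|\gamma)}=1,\qquad \gamma\in\Pi,
\end{gather}
for any Dynkin diagram $D$ of rank $n$. The index set $\Pi$ consists of the
almost positive roots, and the exponent is the compatibility degree of Fomin and
Zelevinsky \cite{FZ}. Let $\tM_D$ be the affine scheme defined by \eqref{eq:u},
and let $\M_D$ be the open subscheme where no coordinate vanishes. There are as
many equations as unknowns. Nevertheless, the main theorem of \cite{AHL}
(Theorem~\ref{thm:main} below) says that $\M_D$ and $\tM_D$ are smooth and
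irreducible of dimension $n$, and that the boundary has simple normal crossings.

\para{1.2.}
The proof in \cite{AHL} identifies $\M_D$ with a torus quotient of an open part
of a cluster variety, first for universal coefficients and then for principal
coefficients. It then embeds $\tM_D$ in a smooth toric variety. Both steps rely
on the Newton polytopes of $F$-polynomials. In the simply-laced types these were
determined by representation theory in \cite{BDMTY}, and the other types are
reached by folding. More recently, Arkani-Hamed, Frost, Plamondon, Salvatori and
Thomas \cite{AFPST} used Auslander--Reiten theory to prove irreducibility and a
toric embedding for varieties attached to all algebras of finite representation
type. Their class is much larger, and it contains the $\tM_D$ with $D$
simply-laced.

\para{1.3.}
In this paper we work directly with \eqref{eq:u}. The compatibility degree
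satisfies a linear mesh identity in each of its two arguments
(Lemma~\ref{lem:mesh}), and the proof has three steps.

The identity in the first argument shows that a triangular monomial substitution
turns \eqref{eq:u} into a recurrence that closes up on itself. The identity in
the second argument shows, by a congruence and a degree count, that this
recurrence does have a solution with $n$ free parameters
(Proposition~\ref{prop:F}). So $\M_D$ is an open subset of a torus
(Theorem~\ref{thm:torus}). Finally, each locus $\{u_\gamma=0\}$ is a space of the
same kind in rank $n-1$, and it meets the closure of $\M_D$. Krull's theorem puts
all of it in that closure, and smoothness follows by counting tangent dimensions.

Having proved smoothness first, we can deduce from it the toric embedding and the
normal fan of the Newton polytope (Theorem~\ref{thm:toric}). We also recover the
quotient construction (Theorem~\ref{thm:quotient}). Results on cluster algebras
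are quoted only for these two applications.

\para{1.4.}
Several ingredients are known. The parametrization \eqref{eq:f}, its monomial
invertibility, the elimination of non-initial variables, and induction on the
rank through the divisors $\{u_\gamma=0\}$ all occur in \cite{AHL}. For the last
of these, see also \cite{Lam} and \cite[Lemma~2.5]{BTT}. The mesh identities
belong to the theory of cluster-additive functions \cite{Ringel,CSL}. The
polynomials in Proposition~\ref{prop:F} are the $F$-polynomials of \cite{CA4,YZ},
and the link between their degrees and the compatibility degree is the subject of
\cite{FuG}. Our congruence is modeled on the classical integrality proofs for
Somos sequences \cite{Gale}, and deducing periodicity from degrees is an instance
of the tropical method of \cite{FZ,Nak}. What we add is the direct passage from
the two mesh identities to the scheme $\M_D$, and the treatment of the boundary
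without a toric model. All the ingredients just listed are proved below in the
form in which we use them.

\section{Background on the compatibility degree}

In this section we list the facts about root systems that we take from \cite{FZ},
and we derive the mesh identities.

\para{2.1.}
Let $D$ be a connected Dynkin diagram of finite type, with vertex set $I$ of size
$n$, Cartan matrix $(a_{ij})$, simple roots $\alpha_i$ and Coxeter number $h$.
Write $i\sim j$ for adjacent vertices, and fix a bipartition $I=I_+\sqcup I_-$.
Let $\Pi$ consist of the positive roots and the roots $-\alpha_i$, and let
$[\omega:\alpha_i]$ be the coefficient of $\alpha_i$ in $\omega$. For
$\varepsilon=\pm$, there is an involution $\tau_\varepsilon$ of $\Pi$ that leaves
$[\omega:\alpha_j]$ unchanged for $j\notin I_\varepsilon$ and satisfies
\begin{gather}\label{eq:tau}
[\omega:\alpha_j]+[\tau_\varepsilon\omega:\alpha_j]
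=\sum_{i\sim j}|a_{ji}|\max([\omega:\alpha_i],0),\qquad j\in I_\varepsilon .
\end{gather}
Put $\tau=\tau_+\tau_-$. The compatibility degree
$(\cdot\|\cdot)\colon\Pi\times\Pi\to\Z_{\ge0}$ is characterized by (C1) below,
and it satisfies (C2) and (C3); see \cite[Proposition~2.4 and Section~3.1]{FZ}.
\begin{itemize}
\item[(C1)] We have $(-\alpha_i\|\omega)=\max([\omega:\alpha_i],0)$ and
$(\tau_\pm\gamma\|\tau_\pm\omega)=(\gamma\|\omega)$.
\item[(C2)] The passage to coroots commutes with $\tau_\pm$, and
$(\gamma\|\omega)=(\omega^\vee\|\gamma^\vee)$. Moreover $(\gamma\|\omega)=0$ if
and only if $(\omega\|\gamma)=0$. In that case $\gamma$ and $\omega$ are called
\emph{compatible}.
\item[(C3)] If $\gamma$ and $\omega$ are supported on a subdiagram of $D$, then
$(\gamma\|\omega)$ equals their compatibility degree for that subdiagram.
\end{itemize}
For a disconnected diagram, $\Pi$ is the disjoint union over the components, and
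roots from different components are compatible. In \cite{AHL} the set $\Pi$ is
labeled using an orientation of $D$. By \cite[Section~5]{YZ}, every orientation
gives the compatibility degree above, up to relabeling.

\para{2.2.}
Let $\Lambda$ be the set of pairs $(s,i)\in\Z\times I$ with $s$ even for
$i\in I_-$ and $s$ odd for $i\in I_+$. Let $i\mapsto i^*$ be the automorphism of
$D$ given by $-w_0$, where $w_0$ is the longest element of the Weyl group. The
last fact we need is \cite[Proposition~2.5]{FZ}.
\begin{itemize}
\item[(C4)] The map $\Lambda\to\Pi$,
$(s,i)\mapsto\tau^{-\lfloor s/2\rfloor}(-\alpha_i)$, is surjective, and its
fibers are the orbits of $\rho\colon(s,i)\mapsto(s+h+2,i^*)$.
\end{itemize}
We use the same letter for an element of $\Lambda$ and its image in $\Pi$.
Compatibility degrees and Kronecker symbols always refer to images. For
$\gamma=(s,j)\in\Lambda$, and for a family $x$ of variables, put
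\begin{gather*}
\tau\gamma=(s-2,j),\qquad \gamma_i=(s-1,i)\quad\text{for } i\sim j,\qquad
M_\gamma(x)=\prod_{i\sim j}x_{\gamma_i}^{|a_{ij}|}.
\end{gather*}
Since $a_{i^*j^*}=a_{ij}$, when $x$ is indexed by $\Pi$ the monomial
$M_\gamma(x)$ depends only on the image of~$\gamma$.

\begin{Lemma}\label{lem:mesh}
For $\gamma=(s,j)\in\Lambda$ and $\omega\in\Pi$, we have
\begin{gather}
(\tau\gamma\|\omega)+(\gamma\|\omega)
=\delta_{\tau\gamma,\omega}+\delta_{\gamma,\omega}
+\sum_{i\sim j}|a_{ji}|\,(\gamma_i\|\omega),\label{eq:mesh1}\\
(\omega\|\tau\gamma)+(\omega\|\gamma)
=\delta_{\tau\gamma,\omega}+\delta_{\gamma,\omega}
+\sum_{i\sim j}|a_{ij}|\,(\omega\|\gamma_i).\label{eq:mesh2}
\end{gather}
\end{Lemma}

\begin{proof}
Applying a power of $\tau$, we may assume $s\in\{1,2\}$. Then
$\gamma_i=-\alpha_i$ and
$\{\tau\gamma,\gamma\}=\{-\alpha_j,\tau_\varepsilon(-\alpha_j)\}$, where
$j\in I_\varepsilon$. By (C1), the quantity $(\beta\|\omega)-\delta_{\beta,\omega}$
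equals $[\omega:\alpha_j]$ for $\beta=-\alpha_j$, and so it equals
$[\tau_\varepsilon\omega:\alpha_j]$ for $\beta=\tau_\varepsilon(-\alpha_j)$. Thus
\eqref{eq:mesh1} is \eqref{eq:tau}. By (C2), identity \eqref{eq:mesh2} is
\eqref{eq:mesh1} for the dual root system.
\end{proof}

\section{The spaces $\M_D$ and $\tM_D$}

In this section we state the main theorem and describe the loci $\{u_\gamma=0\}$.

\para{3.1.}
\begin{Definition}[\cite{AHL}]
Let $R_\gamma=u_\gamma+\prod_{\omega\in\Pi}u_\omega^{(\omega\|\gamma)}-1$, and set
\begin{gather*}
\tM_D=\Spec\C[u]/(R_\gamma:\gamma\in\Pi),\qquad
\M_D=\Spec\C[u^{\pm1}]/(R_\gamma:\gamma\in\Pi).
\end{gather*}
\end{Definition}

For a disconnected diagram these schemes are the products of those of the
components, and for the empty diagram they are a point. The following is
\cite[Theorem~3.3]{AHL}. We prove it in Section~5.

\begin{Theorem}\label{thm:main}
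For every Dynkin diagram $D$ of finite type and rank $n$, the affine schemes
$\M_D$ and $\tM_D$ are smooth and irreducible of dimension $n$, and
$\tM_D\setminus\M_D$ is a divisor with simple normal crossings.
\end{Theorem}

\para{3.2.}
Let $Z_\gamma\subset\tM_D$ be the closed subscheme defined by $u_\gamma=0$. By
(C1), permuting the coordinates by $\tau$ is an automorphism of $\tM_D$ that
preserves $\M_D$. By (C4), some power of it carries $Z_\gamma$ to
$Z_{-\alpha_j}$ for some $j$.

\begin{Lemma}[{cf.\ \cite[Proposition~3.6]{AHL}}]\label{lem:div}
On $Z_{-\alpha_j}$ we have $u_\omega=1$ for every $\omega$ incompatible with
$-\alpha_j$. The coordinates $u_\omega$ with $[\omega:\alpha_j]=0$ give an
isomorphism of schemes $Z_{-\alpha_j}\cong\tM_{D\setminus j}$.
\end{Lemma}

\begin{proof}
Set $u_{-\alpha_j}=0$. For $\omega$ incompatible with $-\alpha_j$, the relation
$R_\omega$ becomes $u_\omega-1$. Substituting $u_\omega=1$ for these $\omega$
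turns $R_{-\alpha_j}$ into $0$, by (C2). By (C1), the remaining roots are those
with $[\omega:\alpha_j]=0$. By (C3), their relations become the relations of
$D\setminus j$.
\end{proof}

Iterating the lemma gives the stratification of \cite{AHL}. The locus where
exactly the coordinates indexed by a set $S\subset\Pi$ vanish is empty unless $S$
is pairwise compatible, and it is then isomorphic to $\M_{D'}$ for a diagram $D'$
of rank $n-|S|$. Such sets $S$ index the faces of the generalized associahedron
\cite{CFZ}.

\section{$\M_D$ as an open subset of a torus}

In this section $D$ is connected, and we solve the equations defining $\M_D$.

\para{4.1.}
A \emph{slice} is a set $\Sigma=\{\sigma_i=(s_i,i):i\in I\}\subset\Lambda$ with
$|s_i-s_j|=1$ whenever $i\sim j$. We fix a slice whose image in $\Pi$ is a
\emph{cluster}, that is, a maximal pairwise compatible set of $n$ roots. The
\emph{standard slice}, with $s_i\in\{0,1\}$, has image $\{-\alpha_i\}$, and this
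is a cluster by (C1). It is the only slice needed for Theorem~\ref{thm:main}. The
others are used in Section~6.

Let $\Lambda^+=\{(s,i)\in\Lambda:s>s_i\}$, and let $\Pi^+\subset\Pi$ be the
complement of the image of $\Sigma$. If $\gamma\in\Lambda^+$, then $\tau\gamma$
and the $\gamma_i$ lie in $\Sigma\cup\Lambda^+$. If also
$\tau\gamma\in\Lambda^+$, then the $\gamma_i$ lie in $\Lambda^+$.

Take variables $y_i$, $i\in I$, and define the monomials
\begin{gather*}
p_\gamma=\prod_{i\in I}y_i^{\delta_{\sigma_i,\gamma}},\qquad
q_\gamma=\prod_{i\in I}y_i^{(\sigma_i\|\gamma)}.
\end{gather*}
Because the $\sigma_i$ form a cluster, \emph{exactly one of $p_\gamma$ and
$q_\gamma$ equals $1$}. Identity \eqref{eq:mesh2}, for $\omega=\sigma_i$, gives
\begin{gather}\label{eq:pq}
q_{\tau\gamma}\,q_\gamma=p_{\tau\gamma}\,p_\gamma\,M_\gamma(q).
\end{gather}

\para{4.2.}
Define subtraction-free rational functions $F_\gamma\in\Q(y)$ for
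$\gamma\in\Sigma\cup\Lambda^+$ by $F_{\sigma_i}=1$ and
\begin{gather}\label{eq:rec}
F_{\tau\gamma}F_\gamma=p_\gamma M_\gamma(F)+q_\gamma,\qquad\gamma\in\Lambda^+.
\end{gather}

\begin{Proposition}\label{prop:F}
Each $F_\gamma$ lies in $\Z[y]$, has constant term $1$, and has the same total
degree as $q_\gamma$. Moreover $F_\gamma$ depends only on the image of $\gamma$
in $\Pi$, so that \eqref{eq:rec} holds for all $\gamma\in\Pi$.
\end{Proposition}

\begin{proof}
The first sentence holds on $\Sigma$, and we prove it for
$\gamma=(s,j)\in\Lambda^+$ by induction on $s$. Let $N$ be the right side of
\eqref{eq:rec}. It is a polynomial with constant term $1$, since exactly one of
$p_\gamma$ and $q_\gamma$ equals $1$.

We claim that $F_{\tau\gamma}$ divides $N$. This is trivial if
$\tau\gamma\in\Sigma$. Otherwise \eqref{eq:rec} is available at $\tau\gamma$ and
at each $\gamma_i$, and $M_{\gamma_i}(F)$ contains the factor $F_{\tau\gamma}$.
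Modulo $F_{\tau\gamma}$, these relations read
\begin{gather*}
q_{\tau\gamma}\equiv-p_{\tau\gamma}M_{\tau\gamma}(F),\qquad
F_{\tau\gamma_i}F_{\gamma_i}\equiv q_{\gamma_i}.
\end{gather*}
The second gives $M_{\tau\gamma}(F)M_\gamma(F)\equiv M_\gamma(q)$. Hence, by
\eqref{eq:pq},
\begin{gather*}
q_{\tau\gamma}N\equiv-p_{\tau\gamma}p_\gamma M_\gamma(q)+q_{\tau\gamma}q_\gamma=0 .
\end{gather*}
As $F_{\tau\gamma}$ has constant term $1$, it is coprime in $\Z[y]$ to the
monomial $q_{\tau\gamma}$, and the claim follows. So $F_\gamma$ is a polynomial
with constant term $1$.

By induction and \eqref{eq:pq}, the term $p_\gamma M_\gamma(F)$ has degree
$\deg q_\gamma+\deg q_{\tau\gamma}-\deg p_{\tau\gamma}$. This is larger than
$\deg q_\gamma$ if $p_{\tau\gamma}=1$, and smaller if $q_{\tau\gamma}=1$. In both
cases $\deg N=\deg q_\gamma+\deg q_{\tau\gamma}$, and so
$\deg F_\gamma=\deg q_\gamma$.

Finally, $\rho$ maps $\Sigma\cup\Lambda^+$ into $\Lambda^+$, because
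$|s_i-s_{i^*}|<n<h$. Since $q_{\rho\sigma_i}=1$, the polynomial
$F_{\rho\sigma_i}$ has degree $0$, and therefore equals $1$. So the family
$\gamma\mapsto F_{\rho\gamma}$ has the same initial values as
$\gamma\mapsto F_\gamma$ and satisfies the same recurrence. The two families
agree, and we conclude by (C4).
\end{proof}

\para{4.3.}
Put $F=\prod_{\beta\in\Pi^+}F_\beta$ and
\begin{gather}\label{eq:f}
f_\gamma(y)=\frac{p_\gamma M_\gamma(F)}{F_{\tau\gamma}F_\gamma},\qquad\gamma\in\Pi,
\end{gather}
where $M_\gamma(F)$ still denotes the monomial in the family $(F_\beta)$.

\begin{Theorem}\label{thm:torus}
The assignment $u_\gamma\mapsto f_\gamma(y)$ is an isomorphism
$\C[\M_D]\cong\C[y^{\pm1}][1/F]$. In particular, $\M_D$ is smooth and irreducible
of dimension $n$.
\end{Theorem}

\begin{proof}
Take new variables $x_\beta$ for $\beta\in\Pi^+$, put $x_{\sigma_i}=1$, and define
\begin{gather*}
\phi\colon\C[u^{\pm1}]\to\C[y^{\pm1},x^{\pm1}],\qquad
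\phi(u_\gamma)=\frac{p_\gamma M_\gamma(x)}{x_{\tau\gamma}x_\gamma}.
\end{gather*}
Order $\Pi^+$ by the first coordinate of the earliest lift to $\Lambda^+$,
breaking ties arbitrarily. For $\gamma\in\Pi^+$, the monomial $\phi(u_\gamma)$ is
$x_\gamma^{-1}$ times a Laurent monomial in earlier $x$'s. Also
$\phi(u_{\sigma_i})$ is $y_i$ times a Laurent monomial in the $x$'s. So $\phi$ is
triangular on exponents with diagonal entries $\pm1$, and is an isomorphism.

Let $\beta=(s,j)\in\Pi^+$. The variable $x_\beta$ occurs in the denominators of
$\phi(u_{(s,j)})$ and $\phi(u_{(s+2,j)})$, and with exponent $|a_{ji}|$ in the
numerator of $\phi(u_{(s+1,i)})$ for $i\sim j$. Thus for any $c\colon\Pi\to\Z$,
\begin{gather}\label{eq:exp}
\phi\Big(\prod_{\omega\in\Pi}u_\omega^{c(\omega)}\Big)
=\prod_{i\in I}y_i^{c(\sigma_i)}
\prod_{\beta=(s,j)\in\Pi^+}
x_\beta^{-c(s,j)-c(s+2,j)+\sum_{i\sim j}|a_{ji}|\,c(s+1,i)} .
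\end{gather}
Take $c(\omega)=(\omega\|\gamma)$. By \eqref{eq:mesh1}, the exponent of $x_\beta$
is $-\delta_{\beta,\gamma}-\delta_{\beta,\tau\gamma}$, so the right side is
$q_\gamma/(x_{\tau\gamma}x_\gamma)$. Therefore
\begin{gather*}
x_{\tau\gamma}x_\gamma\,\phi(R_\gamma)
=p_\gamma M_\gamma(x)+q_\gamma-x_{\tau\gamma}x_\gamma .
\end{gather*}
Since the $x_\beta$ are units, the relations with $\gamma\in\Pi^+$, taken in
order, force $x_\gamma=F_\gamma(y)$ in the quotient ring. Conversely, these
values satisfy the relations for all $\gamma\in\Pi$, by
Proposition~\ref{prop:F}. Hence the $\phi(R_\gamma)$ generate the ideal
$(x_\beta-F_\beta(y):\beta\in\Pi^+)$, and the quotient by this ideal is
$\C[y^{\pm1}][1/F]$.
\end{proof}

\begin{Example}
Let $a_{12}=-1$, $a_{21}=-2$ and $I_-=\{1\}$, and take the standard slice. An
element of $\Lambda$ is determined by $s$, and $\rho$ adds $6$ to $s$.
\[
\begin{array}{c|c|c|c|c}
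s&\gamma&p_\gamma&q_\gamma&F_\gamma\\ \hline
0&-\alpha_1&y_1&1&1\\
1&-\alpha_2&y_2&1&1\\
2&\alpha_1&1&y_1&1+y_1\\
3&\alpha_1+\alpha_2&1&y_1y_2&1+y_1+y_1y_2\\
4&\alpha_1+2\alpha_2&1&y_1y_2^2&1+y_1+2y_1y_2+y_1y_2^2\\
5&\alpha_2&1&y_2&1+y_2
\end{array}
\]
The recurrence closes up with $F_6=(y_1F_5^2+1)/F_4=1$ and $F_7=(y_2+1)/F_5=1$.
The equation $u_0+u_2u_3^2u_4=1$ becomes $y_1F_5^2/F_4+1/F_4=1$.
\end{Example}

\section{Smoothness and normal crossings}

In this section we pass from $\M_D$ to $\tM_D$.

\para{5.1. Proof of Theorem~\ref{thm:main}.}
We prove the following statement by induction on $n$:
\begin{quote}
$\tM_D$ is smooth and irreducible of dimension $n$, and at each of its points the
coordinates $u_\gamma$ that vanish there have linearly independent differentials.
\end{quote}
It holds for $n=0$ and passes to products, so we may assume that $D$ is
connected. By Lemma~\ref{lem:div} and induction, every $Z_\gamma$ is smooth and
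irreducible of dimension $n-1$. Hence the statement implies the theorem.

Let $X$ be the closure of $\M_D$ in $\tM_D$. By Theorem~\ref{thm:torus}, it is
irreducible of dimension $n$. Use the standard slice. Since all $F_\beta$ have
constant term $1$, the parametrization \eqref{eq:f} of $\M_D$ is regular at
$y=0$. Its value there is a point of $X$ at which every $u_{-\alpha_j}$ vanishes.
Applying powers of $\tau$, we see that $X$ meets every $Z_\gamma$.

By Krull's principal ideal theorem, the nonempty set $X\cap Z_\gamma$ has
dimension at least $n-1$. As $Z_\gamma$ is irreducible of dimension $n-1$, it is
contained in $X$. The $Z_\gamma$ cover $\tM_D\setminus\M_D$, so $\tM_D=X$ as a
set. Thus $\tM_D$ is irreducible of dimension $n$.

At points of $\M_D$ the rest of the statement is Theorem~\ref{thm:torus}. Let $z$
be a point of some $Z_\gamma$. The Zariski tangent space $T_zZ_\gamma$ has
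dimension $n-1$, and it is the kernel of $du_\gamma$ on $T_z\tM_D$. Therefore
\begin{gather*}
n=\dim_z\tM_D\le\dim T_z\tM_D\le(n-1)+1 .
\end{gather*}
So the scheme $\tM_D$ is smooth at $z$, and $du_\gamma\ne0$ there. By
Lemma~\ref{lem:div}, the other coordinates that vanish at $z$ are among the
coordinates of $Z_\gamma\cong\tM_{D\setminus j}$. By induction their
differentials are independent on $T_zZ_\gamma=\ker du_\gamma$, so they remain
independent when $du_\gamma$ is added. \qed

\begin{Remark}
The polynomials $F_\gamma$ have integer coefficients and constant term $1$, so
the same proof works over any algebraically closed field.
\end{Remark}

\section{Toric varieties and cluster varieties}

In this section we deduce the toric and cluster descriptions given in
\cite[Theorems~2.4, 4.2 and~5.3]{AHL}. Nothing here is used in the proof of
Theorem~\ref{thm:main}.

\para{6.1.}
Let $D$ be connected, and orient its edges. Let $B$ be the exchange matrix with
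$B_{ij}=|a_{ij}|$ and $B_{ji}=-|a_{ji}|$ for each arrow $i\to j$, and with all
other entries zero. Define $B^\vee$ in the same way from the transposed Cartan
matrix, and write $\g^\vee_\gamma$ for its $\g$-vectors. Choose a slice with
$s_j=s_i+1$ for $i\to j$. To match our notation with that of cluster algebras, we
use the following known facts.
\begin{itemize}
\item[(A1)] The cluster variables of $B$ are indexed by $\Pi$, with initial
cluster $\Sigma$. For principal coefficients, the primitive exchange relations
are $x_{\tau\gamma}x_\gamma=p_\gamma M_\gamma(x)+q_\gamma$
\cite[Theorem~1.5 and Section~5]{YZ}. In particular our $F_\gamma$ are the
$F$-polynomials of $B$.
\item[(A2)] We have $\g^\vee_{\tau\sigma_i}=-e_i$ \cite[Theorem~1.10]{YZ}. By
homogeneity of the exchange relations,
$\g^\vee_{\tau\beta}+\g^\vee_\beta=\sum_{i\sim j}|a_{ji}|\,\g^\vee_{\beta_i}$ for
$\beta=(s,j)\in\Pi^+$.
\item[(A3)] For every maximal pairwise compatible set $C$, the vectors
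$\g^\vee_\gamma$, $\gamma\in C$, form a basis of $\Z^n$. The cones they span are
the maximal cones of a complete fan $\N(B^\vee)$ \cite{RS,YZ}.
\end{itemize}

\begin{Theorem}\label{thm:toric}
The Newton polytope $P$ of $F$ has outer normal fan $\N(B^\vee)$. The isomorphism
of Theorem~\ref{thm:torus} extends to an isomorphism from $\tM_D$ onto the
complement, in the projective toric variety $X_P$, of the closure of $\{F=0\}$.
\end{Theorem}

\begin{Theorem}\label{thm:quotient}
Let $\tB$ be an $(n+m)\times n$ extended exchange matrix of rank $n$ with top
block $B$. Let $\Xo$ be the locus in its cluster variety where no cluster
variable vanishes, and let $T=\Hom(\Z^{n+m}/\tB\Z^n,\C^*)$. Then
$\Xo/T\cong\M_D$. If $x_{\tau\gamma}x_\gamma=M+M'$ is a primitive exchange
relation, with its terms ordered as in {\rm(A1)}, then $u_\gamma$ corresponds to
$M/(x_{\tau\gamma}x_\gamma)$.
\end{Theorem}

\para{6.2. Proof of Theorem~\ref{thm:toric}.}
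Let $G$ be the free abelian group of Laurent monomials in the $u_\omega$. Through
$\phi$ it has a second basis, consisting of the $y_i$ and the $x_\beta$. Put
$v_\omega=-\g^\vee_{\tau\omega}$. By (A2) and \eqref{eq:exp},
\begin{gather*}
y^k=\prod_{\omega\in\Pi}u_\omega^{k\cdot v_\omega},\qquad k\in\Z^n .
\end{gather*}
Since $\tau$ permutes the clusters, the cones spanned by
$\{v_\gamma:\gamma\in C\}$, for $C$ a cluster, are the maximal cones of
$-\N(B^\vee)$.

Fix a cluster $C$, and let $G_C\subset G$ be generated by the $u_\omega$ with
$\omega\notin C$. Let $z_\gamma$, $\gamma\in C$, be the Laurent monomials in $y$
whose exponents form the basis dual to $\{v_\gamma:\gamma\in C\}$. Then
$z_\gamma\in u_\gamma G_C$, so $G=\langle z_\gamma\rangle\times G_C$. Let
$x^C_\beta$ be the component of $x_\beta$ in $G_C$. Since the $z_\gamma$ and the
$x_\beta$ form a basis of $G$, the $x_\beta^C$ form a basis of $G_C$. As a
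function on $\M_D$, the monomial $x^C_\beta$ is a Laurent polynomial $F^C_\beta$
in $z$, obtained by dividing $F_\beta$ by a Laurent monomial.

Consider the point with $u_\gamma=0$ for $\gamma\in C$ and $u_\omega=1$ for
$\omega\notin C$. It lies on $\tM_D$ because $C$ is a maximal compatible set. By
Section~5.1, the $z_\gamma$ are local coordinates there. Each $F^C_\beta$ is
regular at this point with value $1$, so it is a \emph{polynomial} in $z$ with
constant term $1$. Put $F^C=\prod_\beta F_\beta^C$.

It follows that $F/F^C$ is a monomial whose exponent is a vertex of $P$, and that
this vertex minimizes every $v_\gamma$ with $\gamma\in C$. A vertex of a
Minkowski sum determines the points of the summands that add up to it. So this
vertex determines all the $x^C_\beta$, hence $G_C$, hence $C$. Thus the maximal
cones of the complete fan $-\N(B^\vee)$ lie in the inner normal cones of distinct
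vertices of $P$, and the two fans coincide.

Let $U_C\subset\tM_D$ be the open set where $u_\omega\ne0$ for all
$\omega\notin C$. These sets cover $\tM_D$, by Lemma~\ref{lem:div}. The ring
$\C[U_C]\subset\C(y)$ is generated by the $z_\gamma$ and $G_C$, so it equals
$\C[z][1/F^C]$. Hence $U_C$ is the complement of $\{F^C=0\}$ in the chart
$\Spec\C[z]$ of $X_P$. No $z_\gamma$ divides $F^C$, so $\{F^C=0\}$ is the closure
of $\{F=0\}$ in this chart. These isomorphisms all extend the one on $\M_D$, so
they glue, and so do their inverses. \qed

\para{6.3. Proof of Theorem~\ref{thm:quotient}.}
Let $x_1,\dots,x_{n+m}$ be the initial extended cluster, and put
$\hat y_j=\prod_ix_i^{\tB_{ij}}$. By the separation formula
\cite[Corollary~6.3]{CA4}, each cluster variable $x_\gamma$ is
$F_\gamma(\hat y)$ times a Laurent monomial in the $x_i$. Hence
\begin{gather*}
\C[\Xo]=\C[x_1^{\pm1},\dots,x_{n+m}^{\pm1}][1/F(\hat y)] .
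\end{gather*}
The $T$-invariant Laurent monomials in the $x_i$ are the Laurent monomials in the
$\hat y_j$, and the $\hat y_j$ are algebraically independent because $\tB$ has
rank $n$. So $\C[\Xo]^T=\C[\hat y^{\pm1}][1/F(\hat y)]$, which is $\C[\M_D]$ by
Theorem~\ref{thm:torus}.

The ratio $M/M'$ is a rational function of $\hat y$ that does not depend on the
frozen rows of $\tB$ \cite[Proposition~3.9]{CA4}. We may therefore compute it
with principal coefficients and with $x_1=\dots=x_n=1$, where $\hat y=y$. By
(A1), it is $p_\gamma M_\gamma(F)/q_\gamma$. By \eqref{eq:rec}, it follows that
$M/(M+M')=f_\gamma(\hat y)$. \qed

\end{document}
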